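\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Concatenating open books along the Liouville flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avdek and Klukas that an exact symplectic cobordism leads from two contact open books with a common page to the open book with the composed monodromy, and that this cobordism is Weinstein if the page is. For trivial monodromies the cobordism is the region between two level sets in the product of the completed page with a plane. We insert the monodromies along two tubes of Liouville trajectories, so that neither the Liouville vector field nor its Lyapunov function has to be corrected.
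\end{abstract}

\maketitle

\section*{Introduction}

Let $(\Sigma,\omega=d\beta)$ be a Liouville domain of dimension $2n$. Thus $\Sigma$ is compact, $\omega$ is symplectic, and the vector field $Y$ with $\iota_Y\omega=\beta$ points transversely out of $\Sigma$ along the boundary. The construction of Thurston--Winkelnkemper \cite{TW} and Giroux \cite{Giroux} turns each symplectomorphism $\phi$ with support in the interior of $\Sigma$ into a closed contact manifold $M_{(\Sigma,\omega,\phi)}$, the open book with page $\Sigma$ and monodromy $\phi$. The purpose of this note is to give a simple proof of the following result.

\begin{thm}[Avdek \cite{Avdek}, Klukas \cite{Klukas}]\label{thm:main}
Let $\phi_0,\phi_1$ be symplectomorphisms of $(\Sigma,\omega)$ that are the identity near $\partial\Sigma$. Then there is an exact symplectic cobordism from
$M_{(\Sigma,\omega,\phi_0)}\sqcup M_{(\Sigma,\omega,\phi_1)}$ to $M_{(\Sigma,\omega,\phi_0\circ\phi_1)}$.
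It is a Weinstein cobordism whenever the page is Weinstein.
\end{thm}

The case $n=1$ goes back to Baker--Etnyre--Van Horn-Morris \cite{BEV} and Baldwin \cite{Baldwin}. We know of two approaches to the general case. Avdek attaches a handle modelled on $\Sigma\times D^2$ along two pages. This involves a neighborhood theorem for Liouville hypersurfaces, the rounding of edges, and a description of the new boundary by convex gluing. Versions of this handle also appear in \cite[\S4]{Klukas}, \cite[\S3.1]{Eliashberg} and \cite[\S2.3]{CasalsEtnyre}. Klukas, in his main proof, cuts a region of $\hat\Sigma\times\R^2$ open and reglues it by $\phi_0\times\id$ and $\phi_1^{-1}\times\id$. These maps need not preserve the Liouville vector field. He therefore interpolates between two such fields, adds a correction term, and enlarges the region until transversality to the boundary is restored. The ends are then identified through their compatible open books, and the Weinstein statement is obtained separately, from the handle.

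Our proof is closest to that of Klukas, from which we take the product $\hat\Sigma\times\R^2$, the form of the Liouville vector field on it, and the plan of regluing over two arcs. The difference is that we reglue \emph{along the Liouville flow}. The cobordism for trivial monodromies contains two trivial cobordisms $[0,T]\times Q$, where $Q$ is a thickened page, and we change only the factor $Q$. The gluing maps then preserve the Liouville form and a Lyapunov function. Hence there is nothing to interpolate, correct or estimate, the three ends appear with Giroux's contact form already on their mapping tori, and one construction gives both statements of the theorem.

The change made to $Q$ is Giroux's mapping torus construction. Avdek \cite{Avdek} uses the same kind of regluing, in a single contact manifold, to define contact $(1/k)$-surgery. Near its critical points our Morse function is the usual product one, as in the handle constructions above. Apart from the construction of $M_{(\Sigma,\omega,\phi)}$, the only result from contact topology that we use is Gray stability.

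\section{Preliminaries}

\subsection{Symplectic cobordisms}

An \textbf{exact symplectic cobordism} from $M_-$ to $M_+$ is a compact manifold $W$ with boundary $M_-\sqcup M_+$ and a $1$-form $\lambda$ with the following properties: $d\lambda$ is symplectic, the Liouville vector field $Z$ given by $\iota_Zd\lambda=\lambda$ points transversely inwards along $M_-$ and outwards along $M_+$, and $\lambda$ induces the given contact structures on $M_\pm$. The cobordism is \textbf{Weinstein} if there is a Morse function $G$, constant on $M_-$ and on $M_+$, for which $Z$ is gradient-like. This means that $dG(Z)\geq\delta\,(|Z|^2+|dG|^2)$ for some metric and some $\delta>0$. By compactness it suffices to have this inequality near the zeros of $Z$, and $dG(Z)>0$ elsewhere. A Weinstein page is the case $M_-=\emptyset$.

We write $\beta_0=\beta|_{T\partial\Sigma}$ and extend $\beta$ by $\e^r\beta_0$ over the completion $\hat\Sigma=\Sigma\cup\big([0,\infty)\times\partial\Sigma\big)$, so that $Y=\partial_r$ on the end. The time-$s$ flow of a vector field $V$ is denoted by $V^s$. For $s\geq0$ we put
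\[
 \Sigma_s:=Y^s(\Sigma)=\Sigma\cup\big([0,s]\times\partial\Sigma\big).
\]

\subsection{Open books}\label{sec:ob}

We recall Giroux's construction, cf.\ \cite[\S7.3]{Geiges} or \cite{vanKoert}. All symplectomorphisms of $\Sigma$ and their isotopies are the identity near $\partial\Sigma$, and are extended by the identity over $\hat\Sigma$. Call $\phi$ \textbf{exact} if $\phi^*\beta-\beta=dg_\phi$ for a function $g_\phi$ supported in the interior of $\Sigma$. As Giroux observed, every $\phi$ is isotopic to an exact symplectomorphism. Indeed, define $V$ by $\iota_V\omega=\beta-\phi^*\beta$. Its flow preserves both $\omega$ and $\iota_V\omega$, and Cartan's formula gives
\[
 (\phi\circ V^1)^*\beta-\beta=d\int_0^1\beta(V)\circ V^s\,ds .
\]

Let $\phi$ be exact, and equip $\hat\Sigma\times\R$ with the contact form $\alpha=\beta+dt$. For a constant $\ell$ with $\ell+g_\phi>0$, define the \textbf{block}
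\[
 Q(\phi,\ell):=\{(p,t)\in\Sigma\times\R : 0\leq t\leq \ell+g_\phi(p)\}.
\]
We call $Q(\id,\ell)=\Sigma\times[0,\ell]$ and its translates in $t$ \textbf{slabs}. The map
\[
 \tilde\phi(p,t):=\big(\phi(p),\,t-g_\phi(p)\big)
\]
preserves $\alpha$, sends the top of the block to $\Sigma\times\{\ell\}$, and is the identity near $\partial\Sigma\times\R$. Use $\tilde\phi$ near the top, and the identity near the bottom and the side, to identify a neighborhood of $\partial Q(\phi,\ell)$ with a neighborhood of $\partial Q(\id,\ell)$. All gluings of blocks are made through this identification, which respects $\alpha$. In particular, a slab can be \textbf{exchanged} for a block with the same $\ell$. Moreover,
\begin{equation}\label{eq:stack}
 Q(\psi,m)\ \text{stacked on top of}\ Q(\phi,\ell)\ \text{is}\ Q(\psi\circ\phi,\ell+m).
\end{equation}
To see this, translate $Q(\psi,m)$ by $\ell$, pull it back by $\tilde\phi$, and use $g_{\psi\circ\phi}=g_\phi+g_\psi\circ\phi$.

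Gluing the top of a block $Q(\phi,L)$ to its bottom gives the \textbf{mapping torus} of $\phi$, with contact form $\alpha$ and boundary $\partial\Sigma\times\R/L\Z$. Let $D^2$ be a disc with angular coordinate $t\in\R/L\Z$ and inward collar coordinate $r\geq0$. The contact manifold $M_{(\Sigma,\omega,\phi)}$ is the union of the mapping torus and $\partial\Sigma\times D^2$. The latter carries a contact form $h_1\beta_0+h_2\,dt$, with radial functions $h_1>0$ and $h_2$, that equals $\alpha=\e^r\beta_0+dt$ near the boundary. For a general $\phi$ one first passes to an isotopic exact symplectomorphism. We use the standard fact, implicit in the notation, that up to contactomorphism the result depends only on $(\Sigma,\omega)$ and the isotopy class of $\phi$; see \cite{Giroux,GirouxIdeal}.

\begin{lem}\label{lem:ends}
Let $D$ be a closed disc with collar coordinates $(r,t)\in[0,\delta)\times\R/L\Z$, and let $\tau$ be a $1$-form on $D$ equal to $\e^{-r}dt$ near $\partial D$. Suppose that
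\[
 \big(\Sigma\times\R/L\Z,\ \ker\alpha\big)\ \cup\ \big(\partial\Sigma\times D,\ \ker(\beta_0+\tau)\big)
\]
is a contact manifold. Exchanging one slab in the first piece for a block of $\phi$ yields $M_{(\Sigma,\omega,\phi)}$. Exchanging two disjoint slabs for blocks of $\phi_0$ and $\phi_1$ yields $M_{(\Sigma,\omega,\phi_0\circ\phi_1)}$.
\end{lem}

\begin{proof}
By \eqref{eq:stack}, the first piece becomes the mapping torus of $\phi$ or of $\phi_0\circ\phi_1$; in the second case, go around the circle starting with the block of $\phi_1$. Identify $D$ with $D^2$ so that the collar coordinates match near the boundary. It remains to compare $\tau$ with $\tau_0=(h_2/h_1)\,dt$. Since
\[
 (\beta_0+\tau)\wedge(d\beta_0+d\tau)^n=n\,\beta_0\wedge(d\beta_0)^{n-1}\wedge d\tau,
\]
the contact condition says precisely that $d\tau$ is an area form. The forms $\tau$ and $\tau_0$ satisfy it and agree near $\partial D$, so all their convex combinations satisfy it too. Now apply Gray stability \cite[Theorem~2.2.2]{Geiges}: a smooth path of contact structures on a closed manifold is induced by an isotopy.
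\end{proof}

\section{Concatenation of open books}

Put $k(x)=(x^2-1)^2$ and $f=k'/32$. Where $k\leq2$ we have $x^2<3$, and hence $f'=(3x^2-1)/8<1$. As in \cite{Klukas}, consider on $\R^2$
\[
 X=f(x)\,\partial_x+\big(1-f'(x)\big)y\,\partial_y,\qquad
 \sigma=\iota_X(dx\wedge dy)=f\,dy-(1-f')y\,dx .
\]
Then $d\sigma=dx\wedge dy$, so $\lambda=\beta+\sigma$ is a Liouville form on $\hat\Sigma\times\R^2$ with Liouville vector field $Z=Y+X$. Define $1<a<b$ by $k(a)=\frac12$ and $k(b)=2$. The $x$-component of $Z$ depends only on $x$, so the flow carries $\{x=\pm a\}$ to $\{x=\pm b\}$ in the constant time $T=\int_a^b dx/f(x)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{sec:ob} we may assume that $\phi_0$ and $\phi_1$ are exact and, if the page is Weinstein, that $\beta$ is the Liouville form of its Weinstein structure. Fix $\ell$ such that both blocks $Q(\phi_i,\ell)$ are defined, and let $Q=\Sigma\times[0,\ell]$.

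\smallskip
\emph{Step 1: Two tubes in a product.}
For $i=0,1$ define
\[
 J_i\colon[0,T]\times Q\to\hat\Sigma\times\R^2,\qquad
 J_i(s,p,t)=Z^s\Big(p,\ (-1)^ia,\ (-1)^i\frac{t}{f(a)}\Big).
\]
The coordinate $(-1)^ix$ of $J_i$ depends only on $s$ and increases from $a$ to $b$ with positive derivative. Thus $J_0$ and $J_1$ are embeddings with disjoint images, which we call the \textbf{tubes}. At $s=0$ the form $\lambda$ pulls back to $\alpha$. Since $\mathcal L_Z\lambda=\lambda$ and $\lambda(Z)=0$, it follows that $J_i^*\lambda=\e^s\alpha$.

Choose $R>T$ such that $|y|<R$ on the tubes. Let $v\colon\R\to[0,\infty)$ be a smooth, even, proper function with $v=0$ on $[-R,R]$ and $v'>0$ on $(R,\infty)$. Reading $v(r)$ and $v'(r)$ as $0$ on $\Sigma$, set
\[
 F:=k(x)+v(y)+v(r),\qquad W_0:=\{\tfrac12\leq F\leq2\}\subset\hat\Sigma\times\R^2 .
\]
The set $W_0$ is compact, and on it all three terms of
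\begin{equation}\label{eq:ZF}
 dF(Z)=\tfrac1{32}k'(x)^2+\big(1-f'(x)\big)\,y\,v'(y)+v'(r)
\end{equation}
are non-negative. They vanish together only if $x\in\{0,\pm1\}$ and $v(y)=v(r)=0$, and then $x=\pm1$ would give $F=0$. So $dF(Z)>0$ on $W_0\setminus K$, where
\[
 K:=\Sigma_R\times\{0\}\times[-R,R]\subset\{F=1\}.
\]
Hence $(W_0,\lambda)$ is an exact symplectic cobordism from $\{F=\frac12\}$ to $\{F=2\}$. Near the tubes we have $F=k(x)$, so they run in $W_0$ from the negative to the positive boundary. They are disjoint from $K$; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \m in {1,-1}{
 \begin{scope}[scale=\m]
  \fill[gray!35] (2.4,0)--(2.4,0.35)--(3.8,0.7)--(3.8,0)--cycle;
  \draw[->] (2.7,0.18)--(3.5,0.3);
  \draw[rounded corners=10pt] (0.9,-1.2) rectangle (2.4,1.2);
 \end{scope}}
\draw[rounded corners=22pt] (-3.8,-1.6) rectangle (3.8,1.6);
\draw[very thick] (0,-0.8)--(0,0.8);
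\node at (0,1.1) {$K$};
\node at (3.1,-0.3) {$\phi_0$};
\node at (-3.1,0.3) {$\phi_1$};
\end{tikzpicture}
\caption{Schematic view of the $(x,y)$-plane: the curves $k(x)+v(y)=\frac12$ and $k(x)+v(y)=2$, and the projections of $K$ and of the tubes.}
\label{fig}
\end{figure}

\smallskip
\emph{Step 2: Inserting the monodromies.}
Let $U$ be a small open neighborhood of $Q$ in $\hat\Sigma\times\R$. The formula for $J_i$ identifies $[0,T]\times U$ with an open neighborhood of the $i$-th tube in $W_0$, on which
\begin{equation}\label{eq:tube}
 \lambda=\e^s\alpha,\qquad Z=\partial_s,\qquad F\ \text{is a function of $s$ alone.}
\end{equation}
Let $(U_i,\alpha)$ be the result of exchanging the slab $Q\subset U$ for the block $Q(\phi_i,\ell)$. Define $W$ by replacing $[0,T]\times U$ with $[0,T]\times U_i$, for $i=0,1$. The formulas \eqref{eq:tube} extend $\lambda$, $Z$ and $F$ over the new pieces, which are parts of symplectizations. We still have $dF(Z)>0$ off $K$. So $(W,\lambda)$ is an exact symplectic cobordism from $\{F=\frac12\}$ to $\{F=2\}$.

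\smallskip
\emph{Step 3: The ends.}
Let $(c,s)=(\frac12,0)$ for the negative boundary and $(c,s)=(2,T)$ for the positive one. By \eqref{eq:ZF}, the planar region $\{k(x)+v(y)\leq c\}$ has smooth boundary transverse to $X$. It deformation retracts vertically onto $\{k\leq c\}$, so it consists of two discs if $c=\frac12$ and of one disc if $c=2$. Let $E$ be any of these three discs. The part of $\{F=c\}\subset W_0$ lying over $E$ is
\[
 (\Sigma_s\times\partial E)\cup(\partial\Sigma\times D),\qquad
 D:=\{(r,x,y)\in[s,\infty)\times E : k(x)+v(y)+v(r)=c\}.
\]
The smooth surface $D$ is the cylinder $[s,R]\times\partial E$ capped off by a graph over $E$, so it is a disc.

Identify $\Sigma$ with $\Sigma_s$ by $Y^s$; the collar coordinate is then $r-s$. As $X$ is transverse to $\partial E$, there is a coordinate $t\in\R/L\Z$ on $\partial E$, for some $L>0$, with $dt=\e^{-s}\sigma$. On the first piece we now have $\lambda=\e^s\alpha$. On the second we have $\lambda=\e^r(\beta_0+\tau)$, where $\tau=\e^{-r}\sigma$ equals $\e^{-(r-s)}dt$ near $\partial D$. This is the situation of Lemma~\ref{lem:ends}.

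In these coordinates an end $J_i(s,\cdot,\cdot)$ of a tube has the form $(p,t)\mapsto(p,t+\mathrm{const})$. Its image is therefore a slab, and Step~2 exchanges this slab for $Q(\phi_i,\ell)$. Each of the two negative parts of the boundary meets one tube, and the positive boundary meets both. By Lemma~\ref{lem:ends},
\[
 \partial_-W\cong M_{(\Sigma,\omega,\phi_0)}\sqcup M_{(\Sigma,\omega,\phi_1)}
 \qquad\text{and}\qquad
 \partial_+W\cong M_{(\Sigma,\omega,\phi_0\circ\phi_1)}.
\]

\smallskip
\emph{Step 4: Weinstein pages.}
Suppose that $Y$ is gradient-like for a Morse function $h$ on $\Sigma$, and extend $h$ over $\hat\Sigma$ with $\partial_rh>0$ on the end. Let $\chi$ be a smooth function on $W$ that equals $1$ on an open neighborhood $N$ of $K$ and vanishes near $\partial W$ and near the modified tubes. Put
\[
 G:=F+\varepsilon\chi\cdot\big(h(p)+y^2\big).
\]
Then $G=F$ near $\partial W$. On the compact set $W\setminus N$ we have $dF(Z)>0$, and hence $dG(Z)>0$ for small $\varepsilon>0$. On $N$,
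\[
 dG(Z)=dF(Z)+\varepsilon\,dh(Y)+2\varepsilon\big(1-f'(x)\big)y^2 .
\]
This is positive except at the points $(p,0,0)$ with $p$ a critical point of $h$. Near such a point $G=\varepsilon h(p)+k(x)+\varepsilon y^2$, so the point is a non-degenerate critical point of $G$. There, up to positive constant factors, the quantity $|Y|^2+|dh|^2+x^2+y^2$ bounds $dG(Z)$ from below and $|Z|^2+|dG|^2$ from above. Thus $G$ is a Morse function for which $Z$ is gradient-like, and $W$ is Weinstein.
\end{proof}

\end{document}
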